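\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Accelerating fronts with anisotropic Levy flights in several dimensions:\\
a ballot theorem approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levy flights make Fisher-Kolmogorov fronts accelerate exponentially. The known laws for this
acceleration hold in one dimension or for nearly isotropic flights, where one long flight
is enough to reach any point. Here we consider $d$ dimensions, with a separate fractional
derivative of any order $1<\alpha_j\le 2$ and any skewness along each axis, so that most
points are reached only through several flights. We prove that on the accelerating part of the
front the concentration converges uniformly to a kinetic or traveling wave profile, evaluated at
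the linear solution divided by $t$, and we identify the amplitude. The acceleration rate depends on
the direction, and the front position carries a power of $t$. For a step that fills an orthant the
front lies at $\prod_j x_j^{\alpha_j}\propto t^{d-1}e^{\gamma t}$, with an explicit constant.
The constant is fixed by a ballot theorem for the times of the flights. It is $d$ times smaller
than the one in the far tail.
\end{abstract}
\maketitle

The invasion of an unstable state by a stable one is a recurring problem in population biology,
chemical kinetics and plasma transport \cite{murray}. Its basic model is
\begin{equation}
\partial_t\phi=\chi\,\partial_x^2\phi+F(\phi)\,,
\label{classical}
\end{equation}
with, for example, the Fisher-Kolmogorov kinetics $F=\gamma\phi(1-\phi)$. A steep initial
condition then develops into a front of constant speed $2\sqrt{\gamma\chi}$.

This picture changes when the particles perform Levy flights \cite{metzler}.
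Del-Castillo-Negrete, Carreras and Lynch \cite{dcl} replaced $\partial_x^2$ in
Eq.~(\ref{classical}) by a one-sided fractional derivative of order $\alpha$. From simulations and a
linearization at the leading edge, they found that a front moving with the flights accelerates and
has a tail $\phi\sim x^{-\alpha}e^{\gamma t}$. A front moving against the flights keeps a constant
speed, given by $c=\gamma/\lambda+\chi\lambda^{\alpha-1}$ in terms of its steepness $\lambda$.
Steep initial conditions select the minimum, $c_m$. Acceleration was also found in
Ref.~\cite{vulpiani}.

In more than one dimension, a medium that distinguishes right from left will usually distinguish
one axis from another. Flights may be long in one direction, shorter in a second, and absent in a
third. Our goal is to determine the position and the shape of the front in this situation.
We consider
\begin{equation}
\partial_t\phi=\sum_{j=1}^d\left(\chi_j^+\,{}_{-\infty}D_{x_j}^{\alpha_j}
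+\chi_j^-\,{}_{x_j}D_{\infty}^{\alpha_j}\right)\phi+F(\phi)\,,
\label{model}
\end{equation}
where the left and right Riemann-Liouville derivatives have Fourier symbols $(ik)^{\alpha_j}$ and
$(-ik)^{\alpha_j}$. Here $1<\alpha_j\le2$, $\chi_j^\pm\ge0$ and $\chi_j=\chi_j^++\chi_j^->0$.
The kinetics is of pull type: $F\in C^2[0,1]$, $F(0)=F(1)=0$, $F>0$ on $(0,1)$, and
$F'\le F'(0)=\gamma$. The model of Ref.~\cite{dcl} is the case $d=1$, $\chi_1^-=0$. Equations with
one fractional derivative per axis have been integrated numerically as models of anisotropic
dispersal \cite{baeumer}.

Earlier rigorous work includes Ref.~\cite{engler} on the one-dimensional asymmetric equation, and
Ref.~\cite{cr}, where the rate $\gamma/(d+\alpha)$ was established for kernels comparable to the
isotropic one. In the isotropic problem the front was later located up to a constant factor
\cite{ccr}, and its rescaled radius was shown to converge \cite{rt}. Related results cover periodic
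media, convolution kernels and lattices \cite{st,fkt,hu,hu2}. For branching kinetics in one
dimension, the exact constant follows from the limit law of the rightmost particle
\cite{durrett,rsz}. In all these works the front advances through single flights. In
Eq.~(\ref{model}), on the other hand, a point off the axes can be reached only by a succession of
flights, and saturation restricts the times at which they can occur. We are not aware of a previous
determination even of the exponential rates in this case. Our proof uses Bramson's representation of
the solution by bridges \cite{bramson}, the single big jump description of heavy-tailed bridges
\cite{armendariz}, and the cyclic argument behind the ballot theorem \cite{takacs}. Ballot theorems
are known to govern the logarithmic delay of light-tailed fronts \cite{bramson,abr}.

For $F=0$ the Green's function of Eq.~(\ref{model}) is $p(x,t)=\prod_jp_j(x_j,t)$. It is the density
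of a process $X(t)$ with independent, centered, stable components, and we write $P_t$ for
convolution with it. Flights of length $y$ along axis $j$ occur at the rate
$\nu_j(y)=\chi_j^\pm|y|^{-1-\alpha_j}/\Gamma(-\alpha_j)$ for $\pm y>0$, with $\nu_j=0$ if
$\alpha_j=2$. We call a half-axis \emph{heavy} if $\nu_j>0$ on it, and \emph{light} otherwise.
A coordinate $x_j$ is heavy or light according to where it lies; zero counts as heavy if
$\alpha_j<2$. We use the following classical facts \cite{zolotarev}. The density
$p_j(y,s)=s^{-1/\alpha_j}p_j(ys^{-1/\alpha_j},1)$ is positive and continuous. For $\alpha_j<2$,
\begin{equation}
p_j(y,s)\le\frac{Cs}{(s^{1/\alpha_j}+|y|)^{1+\alpha_j}}\,,\qquad
p_j(y,s)=s\,\nu_j(y)\left[1+O(s|y|^{-\alpha_j})\right].
\label{heavy}
\end{equation}
The inequality holds for all $y$. On a heavy half-axis it can be reversed with another constant, and
the expansion holds. On a light half-axis $p_j$ decays faster than any exponential, and
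$\int e^{\lambda_jy}p_j(y,s)\,dy=e^{s\Lambda_j}$ with $\Lambda_j=\chi_j|\lambda_j|^{\alpha_j}$,
whenever $\lambda_j$ points along that half-axis.

To each point $(x,t)$ we attach a steepness vector $\lambda$. We put $\lambda_j=0$ if $x_j$ is heavy,
and define $\lambda_j$ by $x_j/t=d\Lambda_j/d\lambda_j$ if $x_j$ is light. Let
\begin{equation}
\Lambda=\sum_j\Lambda_j\,,\qquad I=\sum_j(\alpha_j-1)\Lambda_j\,,\qquad \rho=\gamma-I\,,
\label{rho}
\end{equation}
so that $\lambda\cdot x=(\Lambda+I)t$. The quantity $\rho$ is the growth rate that remains after
paying for the motion in the light directions. For the left-moving front of Ref.~\cite{dcl},
$\rho=0$ means $|x|=c_mt$.

In the rest of the paper we first state the results and then prove them. We take initial conditions
that are steps along a set $S$ of axes, possibly empty, and are localized in the other coordinates
$x'$:
\begin{equation}
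\phi_0(x)=\theta(x')\prod_{j\in S}\one_{\{x_j<0\}}\,.
\label{data}
\end{equation}
Here $0\le\theta\le1$ has compact support and positive integral, and $\theta=1$ if $S$ contains all the
axes. For $j\in S$ we assume that the positive half-axis is heavy. Let $q_j=p_j$ for $j\notin S$, and
$q_j(x_j,t)=\int_{x_j}^\infty p_j(y,t)\,dy$ for $j\in S$. Let $\psi(x',t)$ be the solution of
Eq.~(\ref{model}) with initial condition $\theta(x')$. We define
\begin{gather}
w(x,t)=\frac{e^{\gamma t}}{t}\prod_{j=1}^dq_j(x_j,t)\,,
\label{w}\\
A(\lambda)=\int_0^\infty g_\lambda(s)\,ds\,,\qquad
g_\lambda(s)=e^{-(\gamma+\Lambda)s}\int\psi(y',s)\,e^{\lambda\cdot y'}dy'\,.
\label{A}
\end{gather}
If $S$ contains all the axes, then $\psi=1$ and $A=1/\gamma$. For $\lambda=0$, $A$ is the discounted
mass familiar from one dimension \cite{rsz,hu}. Finally, let
$e_\lambda(x,t)=e^{(\gamma+\Lambda)t-\lambda\cdot x}$. For $\rho>0$ we construct below a
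nondecreasing profile $\Phi_\lambda$, with $\Phi_\lambda(\zeta)/\zeta\to1$ as $\zeta\to0$ and
$\Phi_\lambda(\infty)=1$, such that $\Phi_\lambda(e_\lambda)$ solves Eq.~(\ref{model}). For
$\lambda\neq0$ this is a planar wave of speed $(\gamma+\Lambda)/|\lambda|$. For $\lambda=0$ it is an
orbit of the kinetics, and $\Phi_0(\zeta)=\zeta/(1+\zeta)$ in the Fisher-Kolmogorov case.

Our main result is that, for every $\epsilon>0$,
\begin{equation}
\lim_{t\to\infty}\ \sup_{x\in\cR_\epsilon(t)}
\Big|\,\phi(x,t)-\Phi_\lambda\big(A(\lambda)\,w(x,t)\big)\Big|=0\,,
\label{main}
\end{equation}
where $\lambda=\lambda(x,t)$ and
$\cR_\epsilon(t)=\{x:\ \rho\ge\epsilon,\ x_j\ge e^{\epsilon t}\text{ for }j\in S\}$.
For a localized initial condition with all half-axes heavy, $\cR_\epsilon$ is the whole space (for
$\epsilon\le\gamma$). For any localized initial condition we also have $\phi\to0$ uniformly where
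$\rho\le-\epsilon$. Only the layer $|\rho|<\epsilon$, in which the light coordinates move at nearly
their limiting speed, is then left out.

The second result describes the tail. Take a sequence of points $x\in\cR_\epsilon(t)$, $t\to\infty$,
along which $\lambda$ converges and the limits
\begin{equation}
b_j=\lim\frac{|\log q_j(x_j,t)|}{\rho\,t}\in[0,\infty]
\label{b}
\end{equation}
exist for the heavy coordinates. Thus $b_jt$ is the time that growth needs to make up for the rarity
of flight $j$. Let one flight $j$ occur at the scaled time $u_j=0$, and the others at independent times
$u_i$, uniform in $(0,1)$. The particle stays ahead of the saturated region if
\begin{equation}
\sum_{i:\,u_i\le\sigma}b_i>\sigma\qquad\text{for all }0\le\sigma<1\,.
\label{ballot}
\end{equation}
Let $\Pi(b)$ be the probability of (\ref{ballot}), summed over the choice of the first flight $j$.
Coordinates with $b_j=0$ do not affect $\Pi$. Then
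\begin{equation}
\phi(x,t)/w(x,t)\to A(\lambda)\,\Pi(b)\qquad\text{if }\ \sum_jb_j>1\,.
\label{tail}
\end{equation}
If $k$ of the $b_j$ are nonzero and all of these are at least one, $\Pi=k$. For two flights,
$\Pi=\min(1,b_1)+\min(1,b_2)$. The front corresponds to $\sum_jb_j=1$, and there $\Pi=1$, as shown
below. Consequently, matching the far tail to the kinetics overestimates the amplitude of the front by
the factor $k$. Using the linearized equation overestimates it by a factor of order $t$.

Three cases illustrate Eq.~(\ref{main}). For a step that fills the negative orthant and
Fisher-Kolmogorov kinetics, Eq.~(\ref{heavy}) gives, uniformly for $x_j\ge e^{\epsilon t}$,
\begin{equation}
\phi=\frac{\zeta}{1+\zeta}+o(1)\,,\qquad
\zeta=\frac{t^{d-1}e^{\gamma t}}{\gamma}\prod_{j=1}^d
\frac{\chi_j^+\,x_j^{-\alpha_j}}{|\Gamma(1-\alpha_j)|}\,.
\label{corner}
\end{equation}
For $d=1$ this is the law $x^{-\alpha}e^{\gamma t}$ of Ref.~\cite{dcl}, with the constant that follows
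from Ref.~\cite{rsz}.

Next, take a localized initial condition and a ray $x=\ell\omega$, where $\omega$ has $k$ nonzero
components, all heavy. The points of the ray at which $\phi=\phi_L\in(0,1)$ satisfy
\begin{equation}
\ell=[1+o(1)]\left[\frac{A(0)K}{\Phi_0^{-1}(\phi_L)}\;t^{\,n}e^{\gamma t}\right]^{1/m},\qquad
m=\sum_{\omega_j\ne0}(1+\alpha_j)\,,\qquad n=k-1-\sum_{\omega_j=0}\frac1{\alpha_j}\,,
\label{ray}
\end{equation}
with $K=\prod_{\omega_j\ne0}\nu_j(\omega_j)\prod_{\omega_j=0}p_j(0,1)$. For equal orders the rate is
$\gamma/(1+\alpha)$ along the axes and $\gamma/[d(1+\alpha)]$ in generic directions. The isotropic rate
$\gamma/(d+\alpha)$ lies between the two, and the invaded region is a star with hyperbolic sides.

In the third case $d=2$, the initial condition is localized, there are flights toward $x_1>0$, and
diffusion along $x_2$ is Gaussian. On the line $x_2=ct$, with $|c|<2\sqrt{\gamma\chi_2}$, we have
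$\lambda=(0,c/2\chi_2)$, and the level $\phi_L$ is found on the side $x_1>0$ at
\begin{equation}
x_1^{1+\alpha_1}=[1+o(1)]\,\frac{A(\lambda)\,\nu_1(1)}{\Phi_\lambda^{-1}(\phi_L)}\,
\frac{e^{(\gamma-c^2/4\chi_2)t}}{\sqrt{4\pi\chi_2t}}\,.
\label{plane}
\end{equation}
For $c\ne0$ the solution near this point is the classical wave of speed
$\gamma/|\lambda|+\chi_2|\lambda|$. Every wave faster than the minimal one therefore appears somewhere
on the front, although the initial condition has compact support. With one-sided flights along $x_2$,
the same holds for the waves of Ref.~\cite{dcl} that are less steep than the minimal one.

We now turn to the proofs. Solutions are understood in the integral (Duhamel) sense. They are unique,
stay in $[0,1]$, and obey the comparison principle. Let $N_t$ be the nonlinear evolution operator and
$h(\phi)=\gamma-F(\phi)/\phi$. The function $h$ is Lipschitz, and $0\le h\le C\phi$. Since $F\ge0$ and
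$F'\le\gamma$,
\begin{equation}
P_tf\le N_tf\le e^{\gamma t}P_tf\,,\qquad |N_tf-N_t\tilde f|\le e^{\gamma t}P_t|f-\tilde f|\,.
\label{contraction}
\end{equation}
Also, $e_\lambda$ solves the linearized equation. Positive constants $C,\kappa$ may change from line to
line. The statement for $\rho\le-\epsilon$ follows at once. Let $\mu$ be the positive multiple of
$\lambda$ with $\rho(\mu)=-\epsilon$. Then $\phi_0\le Ce_\mu(\cdot,0)$, and so
$\phi(x,t)\le Ce_\mu(x,t)\le Ce^{-\epsilon t}$.

We first construct the profile and bound the amplitude, uniformly on the compact set
$\rho(\lambda)\ge\epsilon$. For small $|\delta|$,
\begin{equation}
(1+\delta)\,[\gamma+\Lambda(\lambda)]-\gamma-\Lambda((1+\delta)\lambda)=\delta\rho+O(\delta^2)\,.
\label{convex}
\end{equation}
Hence $e^{\gamma r}P_r[e_\lambda(\cdot,-r)^{1+\delta}](0)\le e^{-\kappa r}$ for a small $\delta>0$. Put
\begin{equation}
\Phi^r_\lambda(\zeta)=N_r\big[\min\{1,\zeta e_\lambda(\cdot,-r)\}\big](0)\,.
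\label{approx}
\end{equation}
Duhamel's formula and $\phi h(\phi)\le C\phi^{1+\delta}$ give
$0\le\zeta-\Phi_\lambda^r(\zeta)\le C\zeta^{1+\delta}$. By translation invariance and
Eq.~(\ref{contraction}), it follows that
$|\Phi_\lambda^{r+s}-\Phi_\lambda^r|\le C\zeta^{1+\delta}e^{-\kappa r}$ for $s\ge0$. The limit
$\Phi_\lambda=\lim_{r\to\infty}\Phi_\lambda^r$ is thus continuous in $(\lambda,\zeta)$ and nondecreasing
in $\zeta$. It lies between $\zeta-C\zeta^{1+\delta}$ and $\zeta$, and $\Phi_\lambda(e_\lambda)$ is a
solution.

For the amplitude we use $\psi\le(e^{\gamma s}P_s\theta)^{1-\delta}$. Let $\mu=\lambda/(1-\delta)$ and
$f=e^{\mu\cdot y'-s\Lambda(\mu)}P_s\theta$. Since $\alpha_j>1$, we have
$\int(1+|y'|)f\le C(1+s)$. For $\delta<1/(d+1)$, H\"older's inequality then gives
$\int f^{1-\delta}\le C(1+s)$. Therefore
\begin{equation}
0<g_\lambda(s)\le C(1+s)\,e^{s[(1-\delta)(\gamma+\Lambda(\mu))-\gamma-\Lambda(\lambda)]}
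\le Ce^{-\kappa s}\,,
\label{g}
\end{equation}
because the bracket is $-\delta\rho+O(\delta^2)$. By dominated convergence, $g_\lambda(s)$ and
$A(\lambda)$ are continuous in $\lambda$.

It is enough to prove Eqs.~(\ref{main}) and (\ref{tail}) along sequences $x\in\cR_\epsilon(t)$,
$t\to\infty$, and we may pass to subsequences. We assume that each $x_j$ stays on one half-axis, that
$\lambda$ converges (we keep the symbol $\lambda$ for its limit), and that the $b_j$ exist. We also
assume that each coordinate is either \emph{long}, meaning heavy with $\log|x_j|/\log t\to\infty$, or
\emph{short}, meaning $|x_j|\le t^C$. Light coordinates are short, and those in $S$ are long. Let $J$ be
the set of long coordinates, and let $T=\log^2t$. A quantity is \emph{negligible} if it decays faster
than every power of $t$. Without arguments, $q_j$ stands for $q_j(x_j,t)$.

The ratios $R_j(y,s)=q_j(x_j-y,t-s)/q_j(x_j,t)$ have the following properties, where $0\le s\le t/2$ in
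the last two lines:
\begin{align}
R_j(y,s)\,e^{-\lambda_jy+s\Lambda_j}&\to1 &&\text{uniformly for bounded }y,s\,,\label{R1}\\
R_j(y,s)\,e^{-\lambda_jy+s\Lambda_j}&\le C &&\text{if $x_j$ is light, or if }|y|\le\sqrt t\,,\label{R2}\\
R_j(y,s)\,e^{-\lambda_jy+s\Lambda_j}&\le t^C &&\text{if $x_j$ is short}\,.\label{R3}
\end{align}
For heavy coordinates they follow from Eq.~(\ref{heavy}), scaling and continuity, since
$\sqrt t\ll t^{1/\alpha_j}$. For a light coordinate we drop the index and introduce the probability
density $p^\lambda(y,s)=e^{\lambda y-s\Lambda}p(y,s)$, whose mean at time $t$ is $x$. The left side is
then $p^\lambda(x-y,t-s)/p^\lambda(x,t)$. If $|\lambda|^\alpha t$ stays bounded, we rescale time by $t$
and use that $p^\mu(y,s)$ is positive, continuous and bounded for bounded $\mu$ and $1/2\le s\le2$. If
$|\lambda|^\alpha t\to\infty$, we write
$p^\lambda(y,s)=|\lambda|\,p^{\pm1}(|\lambda|y,|\lambda|^\alpha s)$. The density $p^{\pm1}$ has finite
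variance and an integrable Fourier transform. By the local limit theorem \cite{feller}, it converges
uniformly to a Gaussian after centering and scaling. Both cases give Eqs.~(\ref{R1}) and (\ref{R2}), as
well as $C^{-1}t^{-1/\alpha}\le p^\lambda(x,t)\le C$. Consequently,
\begin{equation}
\log w=\rho t+\sum_{j\in J}\log q_j+O(\log t)\,.
\label{logw}
\end{equation}
In particular, if $w$ stays bounded, then $|x|$ is exponentially large and $\sum_jb_j\ge1$. If $w$ has a
positive finite limit, then $\sum_jb_j=1$.

Next we represent the solution by paths. Let $v=e^{\gamma t}P_t\phi_0$ be the linear solution. By
Eq.~(\ref{R1}), the ratio $\beta=v/(tw)$ converges to $\int\theta e^{\lambda\cdot y'}dy'>0$ (to one, if
there is no $x'$). Choose $Y(0)$ with density proportional to $\phi_0(y)p(x-y,t)$. Given $Y(0)$, let $Y$
be the stable process conditioned to reach $x$ at time $t$. Its components are independent bridges.
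With
\begin{equation}
W(s)=\exp\left[-\int_0^sh\big(\phi(Y(\tau),\tau)\big)\,d\tau\right],
\end{equation}
the Feynman-Kac formula and the Markov property give, for $s<t$ and any Borel set $B$,
\begin{equation}
v\,\E[W(s);\,Y(s)\in B]=e^{\gamma(t-s)}\int_B\phi(y,s)\,p(x-y,t-s)\,dy\,,\qquad
\phi(x,t)=v\,\E W(t)\,.
\label{FK}
\end{equation}

Consider first a short coordinate, for which $Y_j(0)$ is bounded. Its increment over any interval of
length $s\le t/2$ has the density $p_j(y,s)R_j(Y_j(0)+y,s)/R_j(Y_j(0),0)$. In the light case this is at
most $Cp_j^\lambda(y,s)$. In the heavy case it is at most $Cp_j(y,s)$, except when
$|x_j|>t^{1/\alpha_j}$ and $|x_j-Y_j(0)-y|<|x_j|/2$. In that range $p_j(y,s)\le C(s/t)q_j$, so the range
has probability at most $Cs/t$. Markov's inequality for the first moment now gives
\begin{equation}
\mathbb P\big(|Y_j(s_2)-Y_j(s_1)|>\sqrt t/2\big)\le CT/\sqrt t\qquad\text{if }|s_2-s_1|\le T\,.
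\label{increment}
\end{equation}
Let $D(s)=\lambda\cdot[Y(s)-sx/t]$ measure the deviation of the light coordinates from a straight line.
We apply the density bound to the shorter of the intervals $[0,s]$ and $[s,t]$, and use
Eq.~(\ref{convex}). This yields
\begin{equation}
\E\,e^{\delta D(s)}\le Ce^{C\delta^2\min(s,\,t-s)}\,,\qquad|\delta|\le1/2\,.
\label{D}
\end{equation}

A long coordinate makes one flight at a uniformly distributed time. More precisely, let $Z_j$ be a free
copy of $X_j$ and let $U_j$ be uniform on $[0,t]$, all independent of each other and of the rest. We
replace the bridge by
\begin{equation}
Y_j(s)=Y_j(0)+Z_j(s)+[\xi_j-Z_j(t)]\,\one_{\{s\ge U_j\}}\,,\qquad\xi_j=x_j-Y_j(0)\,,\quad j\in J\,,
\label{onejump}
\end{equation}
and write $\Et$ for the resulting expectation. The change of law is negligible in total variation. To
see this, let $\mathcal G$ be the event that $\sup_{s\le t}|Z_j(s)|\le|x_j|^{1/2}$ for all $j\in J$. Its
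complement is negligible by Doob's inequality. Jumps larger than $|x_j|/4$ form a Poisson process,
independent of the other jumps. Hence, for almost every $\xi_j$, the bridge gives the paths
(\ref{onejump}) that come from $\mathcal G$ the density $t\nu_j(\xi_j-Z_j(t))/p_j(\xi_j,t)$ relative to
the new law. Since $\xi_j/x_j\ge1/2$, Eq.~(\ref{heavy}) shows that this density is
$1+O(|x_j|^{-1/2}+t|x_j|^{-\alpha_j})$, which proves the claim.

Suppose that $J$ is not empty. Decomposing according to the first flight, we obtain for any path
functional $0\le G\le1$
\begin{equation}
\frac vw\,\E G=\sum_{j\in J}\int_0^tds\int_{(s/t,1)^{J\setminus\{j\}}}du\;
\beta\,\Et\big[G\,\big|\,U_j=s,\ U_i=tu_i\big]+o(1)\,.
\label{first}
\end{equation}
We estimate the integrand separately before and after the first flight.

Before the first flight, the relevant quantity is $a(s)=\beta\,\Et[W(s)\,|\,U]$ with $\min_jU_j\ge s$. It
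does not otherwise depend on $U$, and it is nonincreasing in $s$. We claim that
\begin{equation}
a(s)\to g_\lambda(s)\ \text{ for each }s\,,\qquad\int_0^t|a(s)-g_\lambda(s)|\,ds\to0\,.
\label{a}
\end{equation}
Let $s\le T$. For $j\in S$, the density of $Y_j(0)$ is at most $C/x_j$. So, outside a negligible event,
$Y_j\le-x_j^{1/2}$ up to time $s$. By Eq.~(\ref{contraction}), along such a path
$|\phi-\psi|\le CTe^{\gamma T}\sum_{j\in S}x_j^{-1/2}$, which is negligible. We may therefore replace
$\phi$ by $\psi$ in $W(s)$. Relative to free motion started from the measure $\theta\,dy'$, the path $Y'$
up to time $s$ has the density
$\beta^{-1}\prod_{j\in J\setminus S}R_j(Y_j(0),0)\prod_{j\notin J}R_j(Y_j(s),s)$. The first product tends
to one uniformly. The Feynman-Kac formula for $\psi$ gives, up to a negligible term,
\begin{equation}
a(s)=[1+o(1)]\,e^{-\gamma s}\int\psi(y',s)\prod_{j\notin J}R_j(y_j,s)\,dy'\,.
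\label{a2}
\end{equation}
By Eqs.~(\ref{R1}) and (\ref{R2}), the region where all short $|y_j|$ are at most $\sqrt t$ contributes
no more than $Cg_\lambda(s)$, and its contribution converges to $g_\lambda(s)$. By
Eq.~(\ref{increment}), the remainder is at most $CT/\sqrt t$, and its integral over $[0,T]$ tends to zero.
For $s\ge T$ we use $a(s)\le a(T)$, which is negligible by Eqs.~(\ref{R3}) and (\ref{g}). Dominated
convergence proves Eq.~(\ref{a}).

Taking $G=W(t)\le W(s)$ in Eq.~(\ref{first}) gives $\limsup\phi/w\le d\,A(\lambda)$. This holds along
every sequence with a long coordinate. Hence, for each $\epsilon>0$ and all large $t$,
\begin{equation}
\phi(x,t)\le Cw(x,t)\qquad\text{if }x\in\cR_\epsilon(t)\text{ and }|x|\ge e^{\epsilon t}\,.
\label{rough}
\end{equation}

The sharp constant depends on what happens after the first flight. Assume $\sum_jb_j\ge1$ and fix $j$,
$s$ and $u$ in Eq.~(\ref{first}), with $u_j=0$. For almost every $u$, no $u_i$ with $i\ne j$ equals a sum
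of some of the $b$'s. There are then two possibilities. Either the inequality in (\ref{ballot}) is
strictly reversed on an interval, or (\ref{ballot}) holds, with a positive margin up to the last flight.

Paths of the first kind do not contribute, and the only fact needed to show this is $\phi\le1$. Let
$K_i=(-\infty,t]$ for $i\in S$, and $K_i=[-t,t]$ otherwise. Let $\mathcal E$ be the event that, for some
integer $0\le\tau<t$ and some $J'\subset J$,
\begin{equation}
\rho\tau+\sum_{i\in J\setminus J'}\log q_i\ge2t^{2/3}\,,\qquad D(\tau)\le t^{2/3}\,,\qquad
Y_i(\tau)\in K_i\ \text{ for }i\in J'\,.
\label{bad}
\end{equation}
Fix $\tau$ and $J'$ satisfying the first condition, and let $B$ be the set of values of $Y(\tau)$ allowed
by the other two. The right side of the first formula in (\ref{FK}) is at most
$e^{\gamma(t-\tau)}$ times the probability that $x-X(t-\tau)\in B$. The condition on $D$ requires
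$\lambda\cdot X(t-\tau)\ge(\Lambda+I)(t-\tau)-t^{2/3}$. By the exponential Chebyshev inequality, this has
probability at most $e^{-I(t-\tau)+t^{2/3}}$. Each $i\in J'$ contributes an independent factor of at most
$Ctq_i$. Dividing by $v$ and using Eq.~(\ref{logw}), we find
\begin{equation}
\E[W(\tau);\,Y(\tau)\in B]\le
t^C\exp\Big[t^{2/3}-\rho\tau-\sum_{i\in J\setminus J'}\log q_i\Big]\le t^Ce^{-t^{2/3}}\,.
\end{equation}
Thus $\E[W(t);\mathcal E]$ is negligible.

Now suppose that (\ref{ballot}) is strictly reversed at a point $\sigma$ different from all $u_i$. Take
$\tau=\lfloor\sigma t\rfloor$ and $J'=\{i:u_i>\sigma\}$. The first condition in (\ref{bad}) holds for large
$t$. The other two hold with conditional probability tending to one, by Eq.~(\ref{D}) with
$\delta=t^{-1/2}$ and because $Z_i(\tau)$ is of order $t^{1/\alpha_i}\ll t$. So, for
$G=W(t)\one_{\mathcal E^c}$, the integrand in Eq.~(\ref{first}) tends to zero for such $u$. It is at most
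$a(s)$ for all $u$. By Eq.~(\ref{a}),
\begin{equation}
\limsup\phi/w\le A(\lambda)\,\Pi(b)\,.
\label{upper}
\end{equation}

Paths of the second kind suffer almost no loss after the first flight. To show this we bound $\phi$ along
the path by the linear solution, which is at most $e^{\gamma\tau}$ times a product of one-dimensional
probabilities. A light coordinate contributes at most $Ce^{\Lambda_i\tau-\lambda_iY_i(\tau)}$. On
$\mathcal G$, a long coordinate that has made its flight lies within $2|x_i|^{1/2}$ of $x_i$, and it
contributes at most $Cq_i$. The other factors are at most one. Hence, on $\mathcal G$,
\begin{equation}
\phi(Y(\tau),\tau)\le Ce^{H(\tau)-D(\tau)}\,,\qquad H(\tau)=\rho\tau+\sum_{i:\,U_i\le\tau}\log q_i\,.
\end{equation}
Since $h\le C\phi^\delta$, Eq.~(\ref{D}) gives for $0<\delta\le1/2$
\begin{equation}
\Et\big[h(\phi(Y(\tau),\tau));\,\mathcal G\,\big|\,U\big]\le
Ce^{\delta H(\tau)+C\delta^2\min(\tau,\,t-\tau)}\,.
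\label{loss}
\end{equation}
Between the first and the last flight, $H\le-\eta t$ for some $\eta>0$ that depends on $u$. If
$\sum_jb_j>1$, this remains true up to time $t$. For small $\delta$, the conditional mean of $\int_s^th$
then tends to zero. We insert $W(t)\ge W(s)-\int_s^th$ in Eq.~(\ref{first}) and apply Fatou's lemma. The
result is $\liminf\phi/w\ge A\Pi$, which together with Eq.~(\ref{upper}) proves Eq.~(\ref{tail}).

At the front, $w$ tends to a limit $z\in(0,\infty)$ and $\sum_jb_j=1$. Here $\Pi=1$, by the following
cyclic argument \cite{takacs}. Place all the $u_i$ independently and uniformly on a circle of unit length.
The function $\sigma-\sum_{u_i\le\sigma}b_i$ is periodic. It increases with unit slope between the $u_i$,
and its left limits at these points are almost surely distinct. The configuration rotated so that $u_j=0$
satisfies (\ref{ballot}) exactly when the left limit at $u_j$ is the largest. This happens for one and only
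one $j$. Since the rotated points are again independent and uniform, the probabilities add up to one.

The loss near the final time is now significant, so we stop the path at time $t-r$, with $r$ fixed. After
the last flight, Eq.~(\ref{logw}) gives $H(\tau)=-\rho(t-\tau)+O(\log t)$. Equation~(\ref{loss}) therefore
still shows that the conditional mean of $\int_s^{t-T}h$ tends to zero. Let $t-T\le\tau\le t-r$. By
Eq.~(\ref{increment}) and the same first moment bound for the $Z_i$, all $|Y_i(\tau)-x_i|$ are at most
$\sqrt t$, except with probability $CT/\sqrt t$. When they are, Eq.~(\ref{rough}) applies at
$(Y(\tau),\tau)$ with a smaller $\epsilon$, and Eq.~(\ref{R2}) gives
\begin{equation}
\phi(Y(\tau),\tau)\le Cw(Y(\tau),\tau)\le Ce^{-\rho(t-\tau)-D(\tau)}\,.
\end{equation}
By Eq.~(\ref{D}), the conditional mean of $\int_{t-T}^{t-r}h$ is at most $Ce^{-\kappa r}+o(1)$, with
$C,\kappa$ independent of $r$, $s$ and $u$. Equations (\ref{FK}) and (\ref{first}), Fatou's lemma and
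$\Pi=1$ yield
\begin{equation}
\liminf\,e^{\gamma r}P_r[\phi(\cdot,t-r)](x)\ge zA_r\,,\qquad
A_r=\int_0^\infty\big[g_\lambda(s)-Ce^{-\kappa r}\big]_+ds\,,
\label{lower}
\end{equation}
and $A_r\to A(\lambda)$ as $r\to\infty$.

The two bounds determine the profile. Put $f(y)=\phi(x+y,t-r)$ and $f_0(y)=zA\,e_\lambda(y,-r)$. By
Eq.~(\ref{R1}), $w(x+y,t-r)\to ze_\lambda(y,-r)$. Equation~(\ref{upper}), applied at these shifted points,
gives $\limsup f\le f_0$ for every $y$. As $f\le1$, it follows that $P_r[(f-f_0)_+](0)\to0$. We also have
$e^{\gamma r}P_rf_0(0)=zA$ and
\[
|f-\min(1,f_0)|\le|f-f_0|=2(f-f_0)_++f_0-f\,.
\]
Equations (\ref{contraction}), (\ref{approx}) and (\ref{lower}) then give
\begin{equation}
\limsup\big|\phi(x,t)-\Phi_\lambda^r(zA)\big|\le z\,(A-A_r)\,.
\end{equation}
Letting $r\to\infty$ proves Eq.~(\ref{main}) along sequences with $w\to z\in(0,\infty)$. If $w\to0$, both
terms in Eq.~(\ref{main}) tend to zero, by Eq.~(\ref{rough}) and $\Phi_\lambda(\zeta)\le\zeta$.

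It remains to treat the wake, $w\to\infty$. We need a spreading property, which we obtain by a standard
iteration \cite{weinberger}. Let $Q=[-1,1]^d$ and $c=\nabla\Lambda(\lambda)$. For every $0<\eta\le1$,
\begin{equation}
N_t[\eta\one_Q](ct+y)\to1\qquad\text{uniformly for bounded $y$ and }\rho(\lambda)\ge\epsilon\,.
\label{spread}
\end{equation}
Indeed, by Eqs.~(\ref{R1}) and (\ref{logw}) with $S$ empty, there is a time $t_0$ such that
$e^{(\gamma-\epsilon/2)t_0}p(ct_0+y,t_0)\ge1$ for $y\in4Q$ and all these $c$. By comparison we may take
$\eta$ so small that $F(\phi)\ge(\gamma-\epsilon/2)\phi$ for $\phi\le\eta e^{\gamma t_0}$. Then
$N_{t_0}[\eta\one_Q]\ge\eta$ on $ct_0+3Q$, and by induction $N_{nt_0}[\eta\one_Q]\ge\eta$ on
$nct_0+(2n+1)Q$. Let this evolve for a further time $s\in[s_0,s_0+t_0]$. By Eq.~(\ref{contraction}), as
$n\to\infty$ the solution at a bounded distance from $nct_0$ is at least $N_s\eta-o(1)$. The homogeneous
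solution $N_s\eta$ tends to one as $s_0\to\infty$, and Eq.~(\ref{spread}) follows. Applied with $c=0$ to the
solution $\Phi_\lambda(e_\lambda)$, it shows that $\Phi_\lambda(\zeta)\to1$ as $\zeta\to\infty$, uniformly
in $\lambda$.

Now let $w(x,t)\to\infty$, and follow the line $x(s)=x-(t-s)c$, on which $\lambda$ and the heavy coordinates
are constant. Let $s_*$ be the last time in $[1,t]$ at which $w(x(s),s)\le1$, with $s_*=1$ if there is none.
Then $w(x(s_*),s_*)\ge1$, with equality if $s_*>1$, and Eq.~(\ref{R1}) forces $t-s_*\to\infty$. If
$s_*\to\infty$, the case already proved gives $\phi(x(s_*)+y,s_*)\to\Phi_\lambda(Ae^{-\lambda\cdot y})>0$ for
each $y$. If $s_*$ stays bounded, so does $x(s_*)$, because $w\ge1$ there. In both cases the first inequality
in (\ref{contraction}) gives $\phi(\cdot,s_*+1)\ge\eta$ on $x(s_*)+Q$, with a fixed $\eta>0$.
Equation~(\ref{spread}) then yields $\phi(x,t)\to1$. This completes the proof of Eq.~(\ref{main}).

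To summarize, we have extended the one-dimensional law $\phi\sim x^{-\alpha}e^{\gamma t}$ to fronts driven by
independent Levy flights, of arbitrary orders in $(1,2]$ and arbitrary skewness, along $d$ axes. The position,
the profile and the tail are given, with their constants, by Eqs.~(\ref{main}) and (\ref{tail}). Saturation
forces the first flight to occur early and each later flight to occur before the population has caught up.
Summed over the possible orders of the flights, these constraints cost exactly the factor $A/t$. The two
behaviors seen in one dimension, acceleration and traveling waves, occur together on a single front. We have
not treated the layer $\rho\approx0$, where a logarithmic delay of Bramson's type is expected, nor flights
along more than $d$ directions. Possible applications include magnetized plasmas, where radial and poloidal
transport obey different laws, and biological dispersal by a prevailing wind or current. In such systems
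Eq.~(\ref{ray}) relates the orders $\alpha_j$ to the invasion rates measured in different directions.

\end{document}
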